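\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Secure direct bidirectional communication up to the exact noise limit\\
of the Einstein-Podolsky-Rosen pair block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{minipage}{380pt}
Starting from the bidirectional protocol of Zhang and Man, and using the same quantum devices, we give a protocol in which two users exchange messages that are jointly secret against all attacks. It carries the optimal two bits per Einstein-Podolsky-Rosen (EPR) pair on a noiseless line. On a depolarizing line it works at every error rate below $1/(2+t_2)\approx 30.08\%$ per photon, where $t_2^3=t_2+1$. We prove that this limit is exact. At or above it, no adaptive protocol built from EPR pairs, memories, single-photon Clifford operations, and Pauli and Bell measurements can deliver even one secret bit, provided its layout is eventually announced. We also determine the exact limit in every prime dimension.\\

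PACS Number(s): 03.67.Hk, 03.67.Dd, 03.65.Ud\\
\end{minipage}\\

Quantum secure direct communication places a secret message on quantum signals, with no encryption key agreed beforehand. Its protocols are either one-directional [1,2] or bidirectional [3,4]. The bidirectional protocol of Zhang and Man [3] sends two bits each way on one EPR pair. It assumes a noiseless line, and its public announcement reveals two of the four bits [5]. Later dialogues remove this leak for ideal lines or for collective noise [6]. For independent noise, the most complete analysis of the EPR-block device known to us is the one-directional one of Wu, Long and Hayashi [7]. For depolarized qubits their rate vanishes before the error rate per photon reaches $9.2\%$.

More is known about key distribution. When photons are measured one at a time, advantage distillation [8,9] tolerates $27.64\%$ for qubits, and $(d-1)/(d+\varphi)$ in dimension $d$, where $\varphi$ is the golden ratio. These values were recently proved optimal for all classical processing [10-12]. With two-photon gates on both sides one reaches the entanglement limit $(d-1)/(d+1)$ [12,13]. The EPR-block device lies between these two cases, since it makes and measures Bell states but has no two-photon gate. In this paper we find its exact limit and attain it with a direct bidirectional protocol. The closest earlier lower bound is due to Sun {\it et al.} [14], who obtained key from qubits up to about $30\%$ by one round of CNOT purification followed by advantage distillation. Their sufficient condition coincides with ours for $d=2$. To our knowledge, its attainment by a direct dialogue on the devices of [3], its extension to $d>2$, and the matching impossibility theorem are new.

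We first recall the protocol of [3], in a notation that covers any prime dimension $d$. Put $\omega=e^{2\pi i/d}$, $X|j\rangle=|j+1\rangle$ and $Z|j\rangle=\omega^j|j\rangle$. The Weyl operators $U_a=X^{a'}Z^{a''}$, for $a=(a',a'')\in\F_d^2$, satisfy $U_aU_e=\omega^{[a,e]}U_eU_a$ with a nondegenerate bilinear form $[\cdot,\cdot]$. For $d=2$ they are the Pauli operators up to phase. We call their $d+1$ eigenbases the Weyl bases. The Bell states are $|B_a\rangle=(I\otimes U_a)|\Phi\rangle$, where $|\Phi\rangle=d^{-1/2}\sum_j|jj\rangle$. Entropies are in bits.

In [3], Alice sends one photon of each pair, and the users test a sample in the $\sigma_x$ and $\sigma_z$ bases. She then applies $U_a$ to the other photon and sends it too. Bob applies $U_b$, makes a Bell measurement, and publishes the result, which amounts to $a+b$. Each user can now find the other's symbol, but Eve has learned the sum. In effect Bob uses a one-time pad whose key is Alice's message.

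We describe the undisturbed line by the depolarizing channel
\begin{equation}
\Lambda(\rho)=\frac{t\rho+I}{t+d}=\sum_e p_e\,U_e\rho U_e^\dagger,\qquad
p_e=\frac{1+dt\,\delta_{e,0}}{d(d+t)},\qquad t\ge0 .
\end{equation}
Its error rate in any basis is $Q=(d-1)/(d+t)$, and the noiseless line is the limit $t\to\infty$. We shall use
\begin{equation}
\lambda=\frac{t}{d+t},\qquad w=1+\frac{2t}{d},\qquad u=t^2+w,\qquad v=u-1, \label{uvw}
\end{equation}
for which
\begin{equation}
v^2-uw=t^4-t^2-1+\frac{2t}{d}\,(t^2-2). \label{poly}
\end{equation}
By Descartes' rule of signs this polynomial has exactly one positive root $t_d$. It is negative at $t=5/4$. At $t=4/3$ it is at least its value for $d=2$, which is $7/81$. Hence $5/4<t_d<4/3$. We define
\begin{equation}
Q_d=\frac{d-1}{d+t_d}.
\end{equation}
For $d=2$ the polynomial is $(t+1)(t^3-t-1)$, so $t_2\approx1.3247$ and $Q_2\approx30.08\%$.

We now present the new protocol. As usual, the users have an authenticated public channel. They work in blocks of $N$ data pairs, with a fixed group size $L$ dividing $N$ and small constants $\eta,\delta>0$. In each block Alice sends $m_A\in\F_d^{\ell_A}$ and Bob sends $m_B\in\F_d^{\ell_B}$. Put $\ell=\ell_A+\ell_B$. The users hold a pad $z\in\F_d^{\ell_A}$ left by the preceding block.

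\smallskip
(S1) Alice draws a uniform surjective linear map $f:\F_d^{2N}\to\F_d^{\ell}$ and a uniform $r\in\F_d^{\ell_B}$. She picks $a=(a_1,\dots,a_N)$ uniformly among the solutions of $f(a)=(m_A+z,\,r)$, and applies $U_{a_i}$ to the second photon of the $i$th pair.

(S2) She adds $\lceil\eta N\rceil$ check pairs with uniform Bell labels, and $\lceil\eta N\rceil$ check photons whose EPR partners she keeps. She sends all these photons in a uniformly random order. After Bob confirms that he has stored them, she discloses the order.

(S3) Bob measures every pair in the Bell basis, obtaining $y_i$ for the $i$th data pair. Each check photon and its partner are measured in independent random bases. These are $\sigma_x$ and $\sigma_z$ if $d=2$, and all the Weyl bases otherwise. The users publish all check data. They abort unless every joint frequency is within $\delta$ of its probability under $\Lambda$.

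(S4) The data pairs are divided into groups of $L$. Alice publishes the differences of her labels within each group, and Bob says whether his results have the same differences. If they do not, she publishes the labels of that group.

(S5) Alice publishes a random linear hash of $a$, of a length given below, and Bob forms an estimate $\hat a$. He publishes a random linear hash of $\hat a$ of $\eta N+O(1)$ bits. Alice aborts if it does not agree with $a$.

(S6) Alice publishes $f$. Bob computes $f(\hat a)=(z',r')$, reads $m_A=z'-z$, and announces $r'+m_B$. Alice subtracts $r$ to read $m_B$. The next pad is $m_A+z$ for Alice and $z'$ for Bob.

\smallskip
In the first block Alice sends no message and uses a uniform string in place of $m_A+z$, so no initial pad is needed. An abort ends the conversation. As in [3], Alice's message is encoded by her local operations, and Bob's is added to what he obtains from the same pairs. The random order goes back to [15], and step (S4) is Maurer's repetition filter [8]. The renewed pad, which protects $m_A$ if Eve seizes a whole block, is the idea of quantum key recycling [16].

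Call a protocol {\it $\varepsilon$-secure} if, for every attack, there is a state $\sigma$ with the following property. For all values of the messages, the final state is within trace distance $\varepsilon$ of one in which Eve holds $\sigma$ and each user holds exactly the other's messages from the blocks completed before any abort. Here $\sigma$ includes the public transcript and does not depend on the messages.

\head{Theorem 1.} {\it Let $0\le Q<Q_d$, and let $R^{(L)}$ be given by Eq.~(\ref{rate}) below. Then $R^{(1)}=2\log_2d-2H(p)$, and $R^{(L)}>0$ for all large $L$. Whenever $R_A,R_B\ge0$ and $R_A+R_B<R^{(L)}$, the parameters can be chosen so that the protocol carries $R_A$ bits from Alice and $R_B$ bits from Bob per EPR pair, is $2^{-\Omega(N)}$-secure, and aborts on $\Lambda$ with probability tending to zero.}

\medskip
At $Q=0$ the total rate $2\log_2d$ is optimal, since a transmitted photon yields at most $\log_2d$ secret bits [17]. The rate $R^{(1)}$ is twice the usual one-way key rate per photon. For $0<Q<Q_d$ it exceeds the rate $2\log_2d-H(p)-H(p*p)$ of [7], where $*$ is convolution and no pad is used.

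For the converse, an {\it EPR-block protocol} is any finite protocol of the following kind. Either user may prepare EPR pairs or vectors of a Weyl basis, store photons, apply Weyl operators or single-photon Clifford gates, measure any photon in a Weyl basis, and measure any two photons in the Bell basis. Photons may be sent in both directions, any number of times. Every choice may depend on the user's message, private randomness and earlier results, and on the public discussion.

The {\it layout} is the list of these steps and of the photons they act on. It includes the bases and the Clifford gates. It does not include the Weyl operators applied, the labels prepared, or the results. We require that the layout can be read from the final transcript. This holds for the protocols of [1-4], for ours, and for entanglement swapping along any announced pairing.

\head{Theorem 2.} {\it Let $Q_d\le Q\le(d-1)/d$. There is an attack, acting on each photon as $\Lambda$, with the following property. In any EPR-block protocol, let $V_A$ and $V_B$ be the users' complete private records, $T$ the transcript, $K$ any classical secret shared in advance, and $E$ Eve's system. The messages are taken independent of each other and of $K$. Then every function $M$ of $(V_A,K,T)$ satisfies}
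\begin{equation}
I(M;V_BKT)\le I(M;ET)+H(K). \label{conv}
\end{equation}

To apply this, take uniform messages with $b\ge1$ bits in total, and let $M$ be Alice's message together with her estimate of Bob's. Suppose the protocol is $\varepsilon$-secure and aborts on $\Lambda$ with probability at most $\varepsilon$. Fano's inequality and the continuity of conditional entropy [18] turn (\ref{conv}) into $b\le H(K)+O(\varepsilon b+\varepsilon\log\varepsilon^{-1})$. Without a prior secret this is impossible for small $\varepsilon$, however many photons are used. Table 1 compares $Q_d$ with the known limits.\\

\begin{minipage}{370pt}
\begin{center}
Table 1. Exact limits on the error rate per photon.\\[2pt]
\begin{tabular}{ccccc}\hline
\ $d$\ \ & \ $t_d$\ \ & \ single-photon\ \ & \ EPR block\ \ & \ two-photon\ \\
 & & measurements [10-12] & (this paper) & gates [12,13]\\ \hline
2 & 1.325 & 27.6\% & 30.1\% & 33.3\%\\
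3 & 1.312 & 43.3\% & 46.4\% & 50.0\%\\
5 & 1.299 & 60.4\% & 63.5\% & 66.7\%\\ \hline
\end{tabular}
\end{center}
\end{minipage}\\

\medskip
We next establish the rate and the security of the protocol. Suppose first that Eve purifies $\Lambda$ on each photon. Transposition permutes the Weyl operators up to phases and fixes the identity, so we may write the errors on a pair as $U_e^T\otimes U_{e'}$. Then
\[
(U_e^T\otimes U_{e'})|B_a\rangle=\omega^{[a,e]}\,(I\otimes U_{e'}U_eU_a)|\Phi\rangle .
\]
Bob finds $y=a+s$ with $s=e+e'$. Absorb the phase of $U_{e'}U_e$ into Eve's basis. Up to an overall phase, her unnormalized vector is then
\[
|E_{a,a+s}\rangle=\sum_e\sqrt{p_e\,p_{s-e}}\;\omega^{[a,e]}\,|e,s-e\rangle .
\]
Vectors with different $s$ are orthogonal. For equal $s$, inserting $p_e$ shows that the Gram matrix is $G_s/(d+t)^2$, where
\begin{equation}
G_s(a,\tilde a)=\delta_{a,\tilde a}+\frac td\left(1+\omega^{[\tilde a-a,s]}\right)+t^2\delta_{s,0}. \label{gram}
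\end{equation}
Thus $G_0$ has diagonal entries $u$ and off-diagonal entries $v$. For $s\ne0$ the diagonal entries are $w$. Also $G_s\ge I$, since $G_s-I$ is a sum of positive matrices of rank one.

For one group, let $A$ and $Y$ be the labels and results, and let $F$ be the data published in (S4). Put $h_E=H(A|EF)/L$, $h_B=H(A|YF)/L$ and $R^{(L)}=h_E-h_B$. Rejected groups contribute nothing to either entropy. A group is accepted when its $L$ errors have a common value $s$, which has probability $P_L=[u^L+(d^2-1)w^L]/(d+t)^{2L}$. The first label is then uniform and independent of $s$, and it determines the other labels. Bob's uncertainty about it is $H(s)$. Eve's is $2\log_2d+H(s)-S_L$, where $S_L$ is the entropy of her state. Therefore
\begin{equation}
R^{(L)}=\frac{P_L}{L}\,(2\log_2d-S_L),\qquad
S_L=H\!\left(\frac{\bigoplus_sG_s^{\circ L}}{d^2\,[u^L+(d^2-1)w^L]}\right), \label{rate}
\end{equation}
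where $\circ L$ denotes the entrywise power. For $L=1$ we have $P_1=1$ and $S_1=2H(p)$.

Put $c=v/u$. In an accepted group, $s\neq0$ has probability $\theta\le(d^2-1)(w/u)^L$, so $H(s)=O(L(w/u)^L)$. The normalized block $s=0$ differs from the maximally mixed state by $2(1-d^{-2})c^L\ge\frac32c^L$ in trace norm. By Pinsker's inequality its entropy is at most $2\log_2d-c^{2L}$. Each other block has entropy at most $2\log_2d$. Hence
\[
2\log_2d-S_L\ge(1-\theta)\,c^{2L}-O\!\left(L(w/u)^L\right).
\]
This is positive for large $L$ if $c^2>w/u$. By (\ref{poly}), that condition is $t>t_d$, or $Q<Q_d$.

Give Alice's hash in (S5) the length $N(h_B+\eta)+O(1)$ bits, and take $\ell\log_2d\le N(R^{(L)}-5\eta)$. On $\Lambda$ the abort probability tends to zero, by the law of large numbers and the Slepian-Wolf theorem. The following lemma deals with arbitrary attacks.

\head{Lemma 1.} {\it Let $\delta$ be small enough. Run (S2)-(S5) with $a$ uniform and $f$ independent of $a$, and then publish $f$. Under any attack, the resulting state is within $2^{-\Omega(N)}$ of the state in which, unless the run aborts, $f(a)$ and $f(\hat a)$ are both replaced by one fresh uniform string.}

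\pf Equivalently, Alice keeps an EPR partner of each of the $n$ photons she sends, and later measures the partners of each pair in the conjugate Bell basis. Call a photon with its partner a link. The run then begins with a public random permutation of $n$ links, each of dimension $d^2$. By the postselection theorem [19], the distance in question is at most $\gamma=(n+1)^{d^4-1}$ times its value on one fixed input. That input is a mixture of states $|\phi\rangle^{\otimes n}$, with $|\phi\rangle$ a pure state of a link and Eve. Eve also holds a system of dimension at most $\gamma$ that purifies the mixture.

If a link state $\rho$ has exactly the check statistics of $\Lambda$, it is the link state produced by $\Lambda$. For odd $d$ this holds because the Weyl bases are tomographically complete. For $d=2$, put $r_{ij}=\Tr\rho\,(\sigma_i\otimes\sigma_j)$ for $i,j\in\{0,x,y,z\}$. The check photons give $r_{xx}=r_{zz}=\lambda$. A Bell measurement reveals every $\sigma_i\otimes\sigma_i$, so the check pairs give every $r_{ij}^2$. Hence $r_{ij}=0$ for $i\ne j$, and $r_{yy}=\pm\lambda$. The plus sign would give the singlet the weight $(1-3\lambda)/4$, which is negative because $t>1$.

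By compactness and continuity we can therefore fix $\delta$ so that every $\phi$ with statistics within $2\delta$ of those of $\Lambda$ has $H(A|EF)\ge L(h_E-\eta)$. Any other $\phi$ passes (S3) with probability $2^{-\Omega(N)}$, by Hoeffding's inequality. For the former we use the equipartition theorem [20]. It states that $m\ge\frac85\log_2(2/\epsilon^2)$ independent copies have $\epsilon$-smooth min-entropy at least $mH(A|EF)-C\sqrt{m\log_2(2/\epsilon^2)}$, where $C$ depends only on the alphabet of $A$.

In both cases, the subnormalized state of $a$ and Eve after passing (S3) and performing (S4) is within $2^{-\Omega(N)}$, uniformly in $\phi$, of a positive operator bounded by $2^{-N(h_E-2\eta)}I\otimes\sigma_\phi$, with $\sigma_\phi$ a state. This property survives averaging over $\phi$. So the mixture has smooth min-entropy at least $N(h_E-2\eta)$, with smoothing $\epsilon=2^{-\Omega(N)}$.

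We finish with the standard rules for smooth min-entropy [21]. The purifying system lowers it by at most $2\log_2\gamma$, and the two hashes lower it by at most their lengths. Restricting the subnormalized state to acceptance in (S5), an event fixed by $a$ and the transcript, does not lower it. This leaves $H_{\min}^\epsilon\ge N(R^{(L)}-4\eta)-O(\log N)$. The maps $f$ form a two-universal family. By the leftover hash lemma, $f(a)$ is uniform and independent of Eve up to $2\epsilon+2^{(\ell\log_2d-H_{\min}^\epsilon)/2}=2^{-\Omega(N)}$. Acceptance with $\hat a\ne a$ has probability at most $2^{-\eta N}$. Since $\gamma$ is polynomial in $N$, the lemma follows.\done

\noindent{\it Proof of Theorem 1.} Only the security of the whole conversation remains. Fix the messages. Suppose that at the start of a block the users share a uniform pad independent of Eve, whose state does not depend on the messages. Then $(m_A+z,r)$ is uniform and independent of Eve. In the first block this is true by construction. Hence $f$ and $a$ are independent and uniform, whatever the messages are, and Lemma 1 applies.

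If the block aborts, Eve has seen only a run with this fixed distribution. Otherwise the two decoded messages, Bob's announcement and the new pads are functions of $f(a)$, $f(\hat a)$ and the fixed messages. Replace $f(a)$ and $f(\hat a)$ by one fresh uniform string, at a cost $2^{-\Omega(N)}$. Both messages are then read correctly, the announcement is uniform, and the new pad is uniform and independent of all that Eve holds. The hypothesis is thus restored, and the errors of the blocks add. Taking $\eta$ small and a large fixed number of blocks makes the cost of the checks and of the first block as small as desired.\done

It remains to show that these devices cannot do better. We use the auxiliary-variable method of Sun, Bhatti and Elkouss [10], essentially in the form given by Mishra and Senthilkumar [11]. A {\it source} is a finite family of unnormalized vectors $|E_{xy}\rangle$ held by Eve, indexed by Alice's value $x$ and Bob's value $y$. It is {\it certified} if there are finitely many Hermitian operators $A_j$ and nonnegative functions $\alpha_j,\beta_j$ such that, for all $x,y$ and all complex $h_j$,
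\begin{equation}
\begin{gathered}
\sum_j\alpha_j(x)\beta_j(y)=\langle E_{xy}|E_{xy}\rangle,\qquad
\langle E_{xy}|A_j|E_{xy}\rangle=\alpha_j(x)\beta_j(y),\\
\Big\|\sum_jh_jA_j|E_{xy}\rangle\Big\|^2\le\sum_j|h_j|^2\alpha_j(x)\beta_j(y).
\end{gathered} \label{cert}
\end{equation}
This property is unaffected by isometries, by phases of the vectors, and by a common scale factor. The last condition bounds the Gram matrix of the vectors $A_j|E_{xy}\rangle$ by a diagonal matrix, so tensor products of certified sources are certified.

If the $A_j$ form a measurement, the middle condition implies the other two. The first is immediate. For the last, put $O=\sum_jh_jA_j$ and note that $\sum_j|h_j|^2A_j-O^\dagger O=\sum_j(h_j-O)^\dagger A_j(h_j-O)\ge0$.

The next lemma turns a certificate into a ``less noisy'' comparison, of the kind used in [22] for a classical Eve and in [12] for two pure states.

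\head{Lemma 2.} {\it Take a certified source and any joint distribution of a finite variable $M$ and a pair $(x,y)$ with $E_{xy}\ne0$. Give Eve the normalized vector $E_{xy}$, and draw $J=j$ with probability $\alpha_j(x)\beta_j(y)/\|E_{xy}\|^2$. Then $I(M;J)\le I(M;E)$.}

\pf For a distribution $P$ of $(x,y)$, let $\rho_P$ be Eve's state and $W_P$ the law of $J$. Both are linear in $P$. By Jensen's inequality it suffices to show that $H(\rho_P)-H(W_P)$ is concave in $P$. By continuity we may take $P$ strictly positive. We differentiate twice along a direction $D$ of total mass zero, using natural logarithms.

The second derivative of $-H(W_P)$ is $\chi=\sum_jW_D(j)^2/W_P(j)$, where labels that never occur are omitted. Put $h_j=W_D(j)/W_P(j)$ and $O=\sum_jh_jA_j$. Then (\ref{cert}) gives $\Tr\rho_DO=\chi$ and $\Tr\rho_PO^2\le\chi$. Let $q_m$ be the nonzero eigenvalues of $\rho_P$, whose support contains that of $\rho_D$. In the eigenbasis, the second derivative of $-H(\rho_P)$ is
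\[
\sum_{m,n}|(\rho_D)_{mn}|^2\,\frac{\ln q_m-\ln q_n}{q_m-q_n}
\;\ge\;\sum_{m,n}\frac{2|(\rho_D)_{mn}|^2}{q_m+q_n}
\;\ge\;2\Tr\rho_DO-\Tr\rho_PO^2\;\ge\;\chi ,
\]
with the first quotient read as $1/q_m$ when $q_m=q_n$. The first inequality compares the logarithmic and arithmetic means. The second completes the square in each entry $O_{mn}$.\done

We now certify the source (\ref{gram}). Labels that are subsets of the alphabet, and the operators $B_j$ below, were introduced in [11], for the overlap $1/\varphi$ and for three symbols. There Eve knows both values whenever they differ. After a Bell measurement she does not, and we make up for this by giving a prescribed weight to the whole alphabet.

\head{Lemma 3.} {\it Let $x,y$ range over one finite alphabet, and let $u,v,w$ be any numbers with $0<v<u$ and $v^2\le uw$. Put $c=v/u$. A source is certified if the following hold.

(a) The vectors $E_{xx}$ have squared norm $u$ and mutual inner products $v$.

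(b) The vectors $E_{xy}$ with $x\ne y$ are orthogonal to those in (a), have squared norm $w$, and have Gram matrix at least $I$.

(c) There is a finite list of subsets $\Omega_j$ with weights $\nu_j\ge0$, in which $\Omega_0$ is the whole alphabet and $\nu_0=w-1$. The subsets containing any given one, two or three distinct symbols have total weight $u$, $uc^2$ or $uc^3$, respectively.}

\pf To label $j$ assign $\alpha_j(x)\beta_j(y)=\nu_j1[x\in\Omega_j]\,1[y\in\Omega_j]$. For each ordered pair $x\neq y$ add an extra label, with weight $w-uc^2\ge0$ at that pair and zero elsewhere. This gives the first condition in (\ref{cert}). We define the operators as direct sums over the two orthogonal spans in (a) and (b).

On the span in (b), let $\tilde E_{xy}$ be the dual basis and put $D_{xy}=|\tilde E_{xy}\rangle\langle\tilde E_{xy}|$. The Gram matrix of the dual basis is the inverse of the original one, so it is at most $I$, and hence $\sum D_{xy}\le I$. Take
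\[
A_0=I-\sum_{x\neq y}D_{xy},\qquad
A_j=\nu_j\sum_{x,y\in\Omega_j,\ x\neq y}D_{xy}\quad(j\neq0),
\]
and $(w-uc^2)D_{xy}$ for the extra labels. These operators are positive. They sum to $I$ because $uc^2-(w-1)+(w-uc^2)=1$. They have the required expectations, so (\ref{cert}) holds for $x\ne y$.

On the span in (a), give the extra labels the zero operator. Put $\psi_x=E_{xx}/\sqrt u$, $g_{xy}=\langle\psi_x|\psi_y\rangle\in\{1,c\}$ and $\mu_j=\nu_j/u$. Condition (c) says that
\begin{equation}
\sum_{j:\ x,y,y'\in\Omega_j}\mu_j=g_{xy}\,g_{yy'}\,g_{y'x} \label{three}
\end{equation}
for all $x,y,y'$, distinct or not. The $\psi_x$ are linearly independent, so we can define Hermitian operators $B_j$ by
\[
\langle\psi_y|B_j|\psi_x\rangle=\mu_j\,1[x,y\in\Omega_j]/g_{xy}.
\]
They have the required expectations. Fix $x$, write any vector of the span as $\xi=\sum_yb_yg_{xy}\psi_y$, and put $\zeta_j=\sum_{y\in\Omega_j}b_y$. By (\ref{three}) and the definition of $B_j$,
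\[
\|\xi\|^2=\sum_{j:\,x\in\Omega_j}\mu_j|\zeta_j|^2,\qquad
\langle\xi|\sum_jh_jB_j|\psi_x\rangle=\sum_{j:\,x\in\Omega_j}\mu_j\bar\zeta_jh_j .
\]
The Cauchy-Schwarz inequality now gives $\|\sum_jh_jB_j\psi_x\|^2\le\sum_{j:\,x\in\Omega_j}\mu_j|h_j|^2$. Multiplying by $u$ gives the last condition in (\ref{cert}).\done

A general protocol can join many photons by entanglement swapping, so we must certify larger sources too. Take links in the state $\rho=\lambda|\Phi\rangle\langle\Phi|+(1-\lambda)I/d^2$, purified by Eve. Each user divides his or her ends of the links into singles and pairs. A single is measured in a Weyl basis, and a pair in a basis $\{(I\otimes C)|B_a\rangle\}_a$ with $C$ a Clifford gate. The two users may divide the links differently. Let $E_{xy}$ be Eve's vector for the complete results $x$ and $y$. We call this a {\it network source}.

\head{Lemma 4.} {\it At $t=t_d$ every network source is certified.}

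\pf Join two links by an edge for each user who pairs them. Each link meets at most one edge of each user, so the components are paths and cycles of even length. The source is the tensor product of the sources of its components. Consider one component, with $k$ links.

For $a\in\F_d^{2k}$ let $U_a$ be the product Weyl operator, and let $|a|$ count its nontrivial factors. Let $\mathcal S_A$ be the subspace of those $a$ for which the complex conjugate $\bar U_a$ is diagonal in Alice's basis. Define $\mathcal S_B$ likewise with $U_a$ and Bob's basis. Both are stabilizer bases, so each subspace has $d^k$ elements, and the Weyl operators outside it have zero diagonal. Put $\mathcal S=\mathcal S_A\cap\mathcal S_B$.

Across an edge, the two entries of an element of $\mathcal S$ are related by a fixed linear bijection of $\F_d^2$. So an element is determined by any one entry, and every nonzero element has $|a|=k$. Thus $|\mathcal S|\in\{1,d,d^2\}$. A path ends in a single, which forces $|\mathcal S|\le d$. Since $\rho^{\otimes k}=d^{-2k}\sum_a\lambda^{|a|}\,\bar U_a\otimes U_a$, the results have the law
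\begin{equation}
P(x,y)=(1-\lambda^k)\,d^{-2k}+\lambda^kP_0(x,y),\qquad 0\le P_0(x,y)\le|\mathcal S|\,d^{-2k}, \label{law}
\end{equation}
where $P_0$ is the law for noiseless links.

Suppose first that $|\mathcal S|(t/d)^k\le1$, that is, $|\mathcal S|\lambda^k\le(1-\lambda)^k$. Because $\rho^{\otimes k}\ge(1-\lambda)^kd^{-2k}I$, we can write
\[
\rho^{\otimes k}=\sum_{x,y}\lambda^kP_0(x,y)\,|x,y\rangle\langle x,y|+\rho',\qquad\rho'\ge0 .
\]
Any decomposition of a state into positive terms is realized by a measurement on its purification [23]. Each term of the sum is concentrated at one point $(x,y)$, and by (\ref{law}) the diagonal of $\rho'$ is constant. All these diagonals have the form $\alpha(x)\beta(y)$, so Eve's measurement is a certificate.

Since $t^2<16/9<d$, this argument covers $|\mathcal S|=1$ for all $k$, $|\mathcal S|=d$ for $k\ge2$, and $|\mathcal S|=d^2$ for $k\ge4$. Only $(k,|\mathcal S|)=(1,d)$ and $(2,d^2)$ remain. In both cases $\mathcal S_A=\mathcal S_B$, so up to labels and phases Alice's basis is the conjugate of Bob's. We apply Lemma 3. On an alphabet of $n$ symbols, let $\mathcal B(\kappa,b)$ be the list of all subsets $\Omega$, with weights $\kappa\,b^{|\Omega|}(1-b)^{n-|\Omega|}$. Its subsets containing $m$ given symbols have total weight $\kappa b^m$.

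For $k=1$, we have $\rho\propto I+dt|\Phi\rangle\langle\Phi|$. So (a) and (b) hold with $(1+t,\,t,\,1)$ in place of $(u,v,w)$, and $t^2\le1+t$ because $t<4/3$. For (c), take $\nu_0=0$, the list $\mathcal B(1+t,\,t/(1+t))$, and every singleton with weight $1$.

For $k=2$, the invariance of $\rho$ under $\bar C\otimes C$ reduces Bob's basis to the Bell basis. The source is then (\ref{gram}), which satisfies (a) and (b) with the values (\ref{uvw}). At $t=t_d$ we have $uc^2=w$. Put $b=1-w/u=t^2/u$. For (c), take the whole alphabet with weight $w-1$, the list $\mathcal B(b^{-2},b)$, and every singleton with weight $t^2-w/t^2$. This last weight is positive, since $t^4>(5/4)^4>7/3>w$. The total weights for one, two and three symbols are
\[
(w-1)+\frac{u}{t^2}+t^2-\frac{w}{t^2}=u,\qquad
(w-1)+1=uc^2,\qquad
(w-1)+b=\frac{wv}{u}=uc^3,
\]
as required.\done

\noindent{\it Proof of Theorem 2.} It suffices to treat $t=t_d$. A noisier channel is this one followed by a random Weyl operator, which Eve can apply and forget. For the analysis we may count that operator as a private action of the receiver, which only enlarges the records. So let Eve apply $\Lambda$ with $t=t_d$ to every transmitted photon and keep the purifications. Photons that are discarded or left over can be regarded as measured in the computational basis.

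Fix the values of $K$, $T$, $V_A$ and $V_B$. Every operation and result is then fixed, and Eve's unnormalized vector is the contraction of the corresponding tensors. The tensor of a transmission, in either direction, is proportional to a purification of the link state $\rho$. It has one leg in each laboratory and one with Eve.

Every tensor inside a laboratory has at most two legs. A Bell preparation or result is proportional to a Weyl matrix, a gate is a Clifford matrix, and a single-photon preparation or result is a vector of a Weyl basis. These tensors therefore contract along disjoint chains and loops. Transposes of Clifford matrices are Clifford, and Weyl factors can be moved to one end of a chain. So a chain joining two links equals a scalar times $CU_a$, with $C$ fixed by the layout. A chain meeting one link equals a scalar times a vector of a Weyl basis, with the basis fixed by the layout. All other chains and loops are scalars.

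Since $T$ determines the layout, it determines a network source $E^{T}$. Eve's unnormalized state is
\begin{equation}
\Pr(K)\;\omega_A(V_A,K,T)\;\omega_B(V_B,K,T)\;|E^{T}_{xy}\rangle\langle E^{T}_{xy}|, \label{fact}
\end{equation}
where $x$ is a function of $(V_A,K,T)$ and $y$ is a function of $(V_B,K,T)$. The factor $\omega_A\ge0$ collects the probabilities of Alice's choices, the squared moduli of her scalars, and the indicator that her announcements agree with $T$. The factor $\omega_B$ does the same for Bob. Nothing here requires the layout to be chosen in advance.

For each value of $T$ take the certificate of Lemma 4, and draw $J$ as in Lemma 2. By (\ref{fact}), the joint law of the classical variables is $\Pr(K)\,\omega_A\,\omega_B\,\alpha_J(x)\beta_J(y)$. Hence $V_A$ and $V_B$ are independent given $(K,T,J)$. Given $T$, Eve's normalized state depends only on $(x,y)$, so Lemma 2 gives $I(M;J|T)\le I(M;E|T)$. Therefore
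\[
I(M;V_BKT)\le I(M;V_BKTJ)=I(M;KTJ)\le I(M;TJ)+H(K)\le I(M;ET)+H(K).
\]
This is (\ref{conv}).\done

In conclusion, the devices of the Zhang-Man protocol support a bidirectional conversation that is secure against all attacks exactly when $Q<Q_d$. For qubits the limit is about $30.08\%$, and no pattern of storage, return trips or entanglement swapping raises it. The results assume ideal local devices and a lossless line, and the rates near $Q_d$ are very small because $L$ must be large. We have not determined the optimal rate for $0<Q<Q_d$. Theorem 2 also leaves open whether non-Clifford rotations, or a layout that is never disclosed, could raise the limit.\\

\noindent[1] K. Bostr\"om and T. Felbinger, Phys. Rev. Lett. {\bf89}, 187902 (2002).

\noindent[2] F. G. Deng, G. L. Long, and X. S. Liu, Phys. Rev. A {\bf68}, 042317 (2003).

\noindent[3] Z. J. Zhang and Z. X. Man, {\it Secure direct bidirectional communication protocol using the Einstein-Podolsky-Rosen pair block}, arXiv preprint (March 2004).

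\noindent[4] B. A. Nguyen, Phys. Lett. A {\bf328}, 6 (2004).

\noindent[5] F. Gao, F. Z. Guo, Q. Y. Wen, and F. C. Zhu, arXiv:0801.2420; Y. G. Tan and Q. Y. Cai, Int. J. Quantum Inf. {\bf6}, 325 (2008).

\noindent[6] G. F. Shi, X. Q. Xi, X. L. Tian, and R. H. Yue, Opt. Commun. {\bf282}, 2460 (2009); T. Y. Ye, arXiv:2205.02401.

\noindent[7] J. Wu, G. L. Long, and M. Hayashi, arXiv:2112.15113.

\noindent[8] U. M. Maurer, IEEE Trans. Inf. Theory {\bf39}, 733 (1993).

\noindent[9] D. Gottesman and H. K. Lo, IEEE Trans. Inf. Theory {\bf49}, 457 (2003); H. F. Chau, Phys. Rev. A {\bf66}, 060302 (2002); J. Bae and A. Ac\'{\i}n, Phys. Rev. A {\bf75}, 012334 (2007).

\noindent[10] S. Sun, D. Bhatti, and D. Elkouss, arXiv:2611.37185.

\noindent[11] A. Mishra and A. Senthilkumar, arXiv:2612.06566.

\noindent[12] Z. Shi, X. Ling, Q. Gu, Z. Du, and X. Ma, arXiv:2612.15380.

\noindent[13] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A {\bf54}, 3824 (1996); M. Horodecki and P. Horodecki, Phys. Rev. A {\bf59}, 4206 (1999).

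\noindent[14] S. Sun, K. Goodenough, D. Bhatti, K. Azuma, and D. Elkouss, Phys. Rev. A {\bf112}, 052602 (2025); arXiv:2410.19334.

\noindent[15] F. G. Deng and G. L. Long, Phys. Rev. A {\bf68}, 042315 (2003).

\noindent[16] C. H. Bennett, G. Brassard, and S. Breidbart, Nat. Comput. {\bf13}, 453 (2014); S. Fehr and L. Salvail, arXiv:1610.05614; D. Leermakers and B. \v{S}kori\'c, arXiv:2003.11799.

\noindent[17] S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. {\bf8}, 15043 (2017).

\noindent[18] A. Winter, Commun. Math. Phys. {\bf347}, 291 (2016).

\noindent[19] M. Christandl, R. K\"onig, and R. Renner, Phys. Rev. Lett. {\bf102}, 020504 (2009).

\noindent[20] M. Tomamichel, R. Colbeck, and R. Renner, IEEE Trans. Inf. Theory {\bf55}, 5840 (2009).

\noindent[21] R. Renner, arXiv:quant-ph/0512258; M. Tomamichel and A. Leverrier, Quantum {\bf1}, 14 (2017).

\noindent[22] A. A. Gohari and V. Anantharam, IEEE Trans. Inf. Theory {\bf56}, 3973 (2010); J. Pauwels, N. Gisin, and R. Renner, arXiv:2607.25838.

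\noindent[23] L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A {\bf183}, 14 (1993).

\end{document}
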